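\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\content}{c}
\DeclareMathOperator{\Ann}{Ann}
\def\Z{\mathbb Z}
\def\nn{\mathbb N_0}
\def\one{\mathbf 1}
\def\fp{\mathfrak p}

\begin{document}

\title[Top graded local cohomology and content]
{A short proof of the Katzman--Sharp theorem on top graded local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 13D45; Secondary 13A02, 13B25}
\keywords{Graded local cohomology module, content ideal, associated prime
ideal, annihilator, \v{C}ech complex}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

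Let $R_0$ be a commutative Noetherian ring, let $S=R_0[U_1,\dots,U_s]$ be a
polynomial ring in $s\geq1$ variables of degree one, and let $R=S/I$ for a
graded ideal $I$. Write $u_i$ for the image of $U_i$ in $R$, and put
$R_+=(u_1,\dots,u_s)$. The local cohomology modules $H^i_{R_+}(R)$ are graded
and vanish for $i>s$. Our subject is the family of $R_0$-modules
$H^s_{R_+}(R)_{-d}$, $d\geq s$, and its relation to the content $\content(I)$,
the ideal of $R_0$ generated by the coefficients of the members of $I$.

When $R_0$ is a domain, M.~Katzman and R.~Y.~Sharp \cite[Theorem 1.5]{KS}
proved that every associated prime of $H^s_{R_+}(R)_{-d}$ contains
$\content(I)$, and that this module is zero exactly when $\content(I)=R_0$.
This settled a case of a question considered by M.~Brodmann and M.~Hellus
\cite{BH}. Their proof presents the module by a matrix, orders the rows and
columns lexicographically, and studies maximal minors. Katzman \cite{K}
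extended that method to variables of arbitrary positive degrees.

The top non-vanishing local cohomology of an arbitrary finitely generated
graded module was later studied by C.~Rotthaus and L.~M.~\c{S}ega \cite{RS} and
by Brodmann \cite{Br}, through the fibres over $R_0$. Their point of view gives
the shortest earlier proof of the theorem that we know, and it does not need
$R_0$ to be a domain. If a prime $\fp$ does not contain $\content(I)$, the fibre
of $R$ over $\fp$ has dimension less than $s$, so its $s$-th local cohomology is
zero by Grothendieck's Vanishing Theorem. Base change for top local cohomology,
finite generation of the components and Nakayama's Lemma then carry this
vanishing back to the localization at $\fp$. The argument is brief because
those results do the work.

The proof in \S\ref{section1} uses none of them, and needs no matrices, term
orders or induction. It consists of comparing coefficients in one identity,
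directly in the \v{C}ech complex. For $d=s$ the idea is plain. If a homogeneous
relation among the $u_i$ is divided by one of its monomials and by
$u_1\cdots u_s$, then every other term dies in cohomology, so the coefficient of
that monomial annihilates the class of $1/(u_1\cdots u_s)$. To reach all
$d\geq s$, we make the same division with $u_i-T_i$ in place of $u_i$, for new
variables $T_i$. This yields the explicit bounds
$$
\content(I^{d-s+1})\ \subseteq\ \Ann_{R_0}H^s_{R_+}(R)_{-d}\ \subseteq\
\content(I),
$$
from which the theorem is read off. In \S\ref{section2} we show that the
exponent $d-s+1$ cannot be lowered when $s\geq2$.

The closest earlier work on these annihilators seems to be that of J.~Herzog and
A.~Rahimi \cite[\S1]{HR}, who study annihilation by powers of $\content(I)$ for
bigraded algebras over a field, by passing to polynomials with indeterminate
coefficients. We know of no earlier source for the first inclusion above or for
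this proof of the theorem. The devices in it are classical:
$\prod_i(u_i-T_i)^{-1}$ is the Cauchy kernel, and taking a coefficient after a
translation amounts to applying a divided-power differential operator. For the
use of differential operators in local cohomology, see G.~Lyubeznik \cite{L}.

\section{\bf The annihilators and vanishing of the top components}
\label{section1}

We keep the notation of the Introduction and put $H=H^s_{R_+}(R)$. The set of
non-negative integers is denoted by $\nn$. For $\lambda\in\Z^s$, we write
$U^\lambda=U_1^{\lambda_1}\cdots U_s^{\lambda_s}$ (and similarly for other
$s$-tuples) and $|\lambda|=\lambda_1+\dots+\lambda_s$. Also,
$\one=(1,\dots,1)$.

The only fact about local cohomology that we use is that the \v{C}ech complex
computes it, together with its grading (see \cite[\S5.1 and Chapter 12]{BS}).
Explicitly, let $L=R_0[U_1^{\pm1},\dots,U_s^{\pm1}]$ and
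$A=R_{u_1\cdots u_s}=L/IL$, and let $A^{(i)}$ be the subring of $A$ spanned over
$R_0$ by the $u^\lambda$ with $\lambda_i\geq0$. Then
$$
H=A/N,\qquad\text{where } N=A^{(1)}+\dots+A^{(s)}.
$$
Thus $H_{-d}$ is spanned over $R_0$ by the classes of the $u^{-\alpha-\one}$
with $\alpha\in\nn^s$ and $|\alpha|=d-s$.

\begin{defi}
The \emph{content} $\content(J)$ of an ideal $J$ of $S$ is the ideal of $R_0$
generated by all coefficients of all members of $J$. So, for an ideal
$\mathfrak a$ of $R_0$, we have $\content(J)\subseteq\mathfrak a$ if and only if
$J\subseteq\mathfrak aS$.
\end{defi}

\begin{lem}\label{key}
Let $d\geq s$ and $n=d-s$. Then
$\content(I^{n+1})\subseteq\Ann_{R_0}H_{-d}\subseteq\content(I)$.
\end{lem}

\begin{proof}
Let $h=\sum_\gamma a_\gamma U^\gamma\in I^{n+1}$ be homogeneous, and let
$a_\beta$ be one of its non-zero coefficients. Such elements generate
$\content(I^{n+1})$. In $A[[T_1,\dots,T_s]]$, the element $v_i=u_i-T_i$ has the
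inverse $\sum_{k\geq0}u_i^{-k-1}T_i^k$. We compare the coefficients of
$T^\alpha$, for $|\alpha|\leq n$, in the identity
\begin{equation}\label{identity}
h(v)\,v^{-\beta-\one}\;=\;a_\beta\,v^{-\one}
+\sum_{\gamma\neq\beta}a_\gamma\,v^{\gamma-\beta-\one}.
\end{equation}
\begin{itemize}
\item On the left the coefficient is $0$. Indeed, for $f\in I$ the constant term
of $f(v)$ is $f(u)=0$, and so $h(v)\in(T_1,\dots,T_s)^{n+1}$.
\item In $a_\beta v^{-\one}$ it is $a_\beta u^{-\alpha-\one}$.
\item In each remaining term it lies in $N$. Indeed, $U^\gamma$ and $U^\beta$
are distinct monomials of equal degree, so $\gamma_i>\beta_i$ for some $i$. Then
$v_i$ is not inverted in $v^{\gamma-\beta-\one}$, and this series has all its
coefficients in $A^{(i)}$.
\end{itemize}
Hence $a_\beta u^{-\alpha-\one}\in N$, and so $a_\beta H_{-d}=0$.

For the second inclusion, suppose that $aH_{-d}=0$, and choose
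$\lambda\in\Z^s$ with negative entries and $|\lambda|=-d$. Then
$au^\lambda\in N$. So, in $L$, the element $aU^\lambda$ is the sum of a member
of $IL$ and a combination of monomials each having a non-negative exponent.
Taking coefficients of $U^\lambda$ gives $a\in\content(I)$.
\end{proof}

\begin{thm}[Katzman--Sharp]\label{main}
Let $d\geq s$. A prime ideal of $R_0$ contains the annihilator of
$H^s_{R_+}(R)_{-d}$ if and only if it contains $\content(I)$. In particular,
$\content(I)$ lies in every associated prime of $H^s_{R_+}(R)_{-d}$, and this
module vanishes precisely when $\content(I)=R_0$.
\end{thm}

\begin{proof}
If $\fp$ is a prime ideal of $R_0$, then $\fp S$ is a prime ideal of $S$, so
$I^{d-s+1}\subseteq\fp S$ if and only if $I\subseteq\fp S$. The two outer ideals
in Lemma \ref{key} are therefore contained in the same primes, and this proves
the first assertion. The others follow because associated primes contain the
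annihilator, and only the unit ideal lies in no prime.
\end{proof}

We recover at once the consequences drawn in
\cite[Corollaries 1.6 and 1.8]{KS}.

\begin{cor}
The components $H_{-d}$, $d\geq s$, are either all zero or all non-zero. The
minimal associated primes of the $R$-module $H$ are the minimal primes of
$\content(I)R+R_+$, and so are finite in number.
\end{cor}

\begin{proof}
The first statement is clear from Theorem \ref{main}. By the same theorem, each
element of $H$ is killed by a power of $\content(I)$, and it is also killed by a
power of $R_+$. The class of $u^{-\one}$ spans $H_{-s}$ and is killed by $R_+$,
so by Lemma \ref{key} its annihilator in $R$ is $\content(I)R+R_+$. Hence the
support of $H$ is the set of primes containing this ideal.
\end{proof}

\begin{rmk}
Give the $U_i$ arbitrary positive degrees, as in \cite{K}, and let $-d$ be the
degree of some monomial whose exponents are all negative. Lemma \ref{key} and
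Theorem \ref{main} then hold with the same proofs, $U^\lambda$ being chosen as
such a monomial. Indeed, distinct monomials of equal degree still cannot divide
one another, and the generators $u^{-\alpha-\one}$ of $H_{-d}$ satisfy
$|\alpha|\leq d-s$.
\end{rmk}

\section{\bf An example in which the bound is attained}\label{section2}

This section is not needed for Theorem \ref{main}. Its purpose is to show that
$\content(I^{n+1})$ cannot be replaced by $\content(I^n)$ in Lemma \ref{key}.
Let $K$ be a field of characteristic zero, let $R_0=K[X,Y]$ and $s\geq2$, and
take $I=fS$ with $f=XU_1-YU_2$. By the binomial theorem,
$\content(I^m)=(X,Y)^m$ for all $m\in\nn$.

\begin{prop}
In this example, for every $n\in\nn$,
$$\Ann_{R_0}H_{-s-n}=(X,Y)^{n+1}=\content(I^{n+1}).$$
\end{prop}

\begin{proof}
Lemma \ref{key} shows that $(X,Y)^{n+1}$ annihilates $H_{-s-n}$. For the reverse
inclusion, put $B=R_0/(X^{n+1},Y^{n+1})$ and
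$$E_{i,j}=U_1^{-i}U_2^{-j}U^{-\one}\qquad(i,j\in\Z).$$
Let $\theta:L\to B$ be the $R_0$-linear map which sends $E_{i,j}$ to the class
of $X^iY^j$ when $i,j\geq0$ and $i+j=n$, and sends every other monomial to $0$.

We check that $\theta(fE)=0$ for each monomial $E$ of $L$. This is obvious
unless $E=E_{i,j}$ with $i,j\geq0$ and $i+j=n+1$. In that case
$$\theta(fE)=X\theta(E_{i-1,j})-Y\theta(E_{i,j-1}),$$
and both products equal the class of $X^iY^j$. (If $i=0$ or $j=0$, that class is
zero.) So $\theta$ vanishes on $IL$, as well as on the monomials with a
non-negative exponent. It therefore induces a surjection of $H_{-s-n}$ onto
$(X,Y)^nB$.

The annihilator of $(X,Y)^nB$ is a monomial ideal. It contains no $X^pY^q$ with
$p+q\leq n$, because $X^pY^q\cdot X^{n-p}Y^p=X^nY^{p+q}$ is non-zero in $B$.
Hence it is contained in $(X,Y)^{n+1}$, and so is the annihilator of $H_{-s-n}$.
\end{proof}

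\begin{thebibliography}{BH}

\bibitem[Br]{Br} M.~Brodmann, \emph{Asymptotic behaviour of cohomology:
tameness, supports and associated primes}, in Commutative algebra and algebraic
geometry, Contemp. Math. \textbf{390}, Amer. Math. Soc., 2005, 31--61.

\bibitem[BH]{BH} M.~Brodmann and M.~Hellus, \emph{Cohomological patterns of
coherent sheaves over projective schemes}, J. Pure Appl. Algebra \textbf{172}
(2002), 165--182.

\bibitem[BS]{BS} M.~P.~Brodmann and R.~Y.~Sharp, \emph{Local cohomology: an
algebraic introduction with geometric applications}, Cambridge University Press,
1998.

\bibitem[HR]{HR} J.~Herzog and A.~Rahimi, \emph{Bounds for the regularity of
local cohomology of bigraded modules}, arXiv:1210.6616.

\bibitem[K]{K} M.~Katzman, \emph{The support of top graded local cohomology
modules}, arXiv:math/0312333.

\bibitem[KS]{KS} M.~Katzman and R.~Y.~Sharp, \emph{Some properties of top graded
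local cohomology modules}, J. Algebra \textbf{259} (2003), 599--612.

\bibitem[L]{L} G.~Lyubeznik, \emph{Finiteness properties of local cohomology
modules (an application of $D$-modules to commutative algebra)}, Invent. Math.
\textbf{113} (1993), 41--55.

\bibitem[RS]{RS} C.~Rotthaus and L.~M.~\c{S}ega, \emph{Some properties of graded
local cohomology modules}, J. Algebra \textbf{283} (2005), 232--247.

\end{thebibliography}

\end{document}
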